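\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[Chern problems for embedded $\lambda$-hypersurfaces]
{Chern problems for embedded $\lambda$-hypersurfaces in $\R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study properly embedded $\lambda$-hypersurfaces in $\R^{n+1}$, for arbitrary $n$, whose second fundamental form has constant squared norm $S$. We classify them when $|\lambda|$ or $S$ exceeds a constant depending only on $n$: they are hyperplanes, round cylinders or round spheres. For self-shrinkers we obtain the explicit bound $S\le 400(n+1)$. For every $\lambda\neq0$ we prove that $S$ can take only finitely many values.
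\end{abstract}

\maketitle

\section{Introduction}

\noindent
A hypersurface $X:M\to\R^{n+1}$ with unit normal $N$ and mean curvature $H$ is a self-shrinker if $H+\langle X,N\rangle=0$. Such hypersurfaces are the models for singularities of mean curvature flow (Huisken \cite{Hu}, Colding and Minicozzi \cite{CM}), and their theory runs parallel to that of minimal hypersurfaces in the unit sphere. For compact minimal hypersurfaces in the sphere with constant squared norm $S$ of the second fundamental form, two well-known problems of Chern (cf.\ \cite{CLW1}) ask:
\begin{enumerate}
\item[(I)] Is $S$ bounded by a constant depending only on $n$?
\item[(II)] Is the set of possible values of $S$ discrete?
\end{enumerate}
For self-shrinkers one expects more. It is conjectured that a complete self-shrinker with constant $S$ is a hyperplane or $S^k(\sqrt k)\times\R^{n-k}$, $1\le k\le n$.

For $n=2$ this was proved by Ding and Xin \cite{DX2} under polynomial volume growth, and by Cheng and Ogata \cite{CO} in general. The case $n=3$ is treated in recent preprints of Fu and Yang \cite{FY} and of Guan and Zhao \cite{GZ}. In higher dimensions the conjecture is known under further curvature conditions. Cheng and Wei \cite{CW1} proved it for $S<10/7$ and polynomial volume growth. Li and Zhao \cite{LZ} proved it for properly embedded self-shrinkers with $S<3/2$. Cheng, Li and Wei proved it when the scalar curvature is at least $-7/5$ \cite{CLW1}, and when the sum $f_3$ of the cubes of the principal curvatures is constant and the volume growth is sub-exponential \cite{CLW2}; see \cite{CLW2} for further results. The preprint \cite{Pre} announces the conjecture for all proper self-shrinkers. The later papers just quoted treat that case as open, and we do not use it.

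\vskip2mm
\noindent
More generally, following Cheng and Wei \cite{CW2}, a hypersurface is called a $\lambda$-hypersurface if
\begin{equation}\label{eq:def}
\langle X,N\rangle+H=\lambda
\end{equation}
for a constant $\lambda$. These are the hypersurfaces of constant mean curvature in Gaussian space. We call the following solutions \emph{standard}: hyperplanes at distance $|\lambda|$ from the origin and, up to an orthogonal transformation,
\[
S^k(\rho_k)\times\R^{n-k},\qquad \rho_k=\frac{\sqrt{\lambda^2+4k}\pm\lambda}{2},\qquad 1\le k\le n .
\]
The starting point of this paper is the following result of \cite{CW3}.

\vskip2mm
\noindent
{\bf Theorem CW.} {\it A complete $\lambda$-surface in $\R^3$ with constant $S$ is standard.}

\vskip2mm
\noindent
Its proof solves the equations for the derivatives of the second fundamental form at extremal points of $H^2$, and depends on $n=2$. For general $n$ there are rigidity theorems under pinching conditions, for example in \cite{COW} and \cite{LXX}.

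In this paper $n\geq2$ is arbitrary, and constancy of $S$ is the only curvature hypothesis. We assume that $M$ is \emph{properly embedded}, that is, $M$ is a connected embedded hypersurface without boundary and a closed subset of $\R^{n+1}$. This includes all compact embedded hypersurfaces. For complete self-shrinkers, properness is equivalent to polynomial volume growth \cite{CZ}, \cite{DX1}. We prove the following.

\begin{theorem}\label{thm1}
For each $n$ there is a constant $c(n)$ with the following property. Let $M\subset\R^{n+1}$ be a properly embedded $\lambda$-hypersurface with constant $S$. If $|\lambda|>c(n)$ or $S>c(n)$, then $M$ is one of
\begin{enumerate}
\item a hyperplane,
\item a cylinder $S^k(\rho_k)\times\R^{n-k}$, $1\le k\le n-1$,
\item a sphere $S^n(\rho_n)$.
\end{enumerate}
\end{theorem}

\noindent
In particular, problem (I) has an affirmative answer for properly embedded self-shrinkers. In this case the bound can be made explicit.

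\begin{theorem}\label{thm2}
A properly embedded self-shrinker in $\R^{n+1}$ with constant $S$ satisfies $S\le 400(n+1)$.
\end{theorem}

\noindent
For every $\lambda\neq0$, both (I) and (II) have affirmative answers.

\begin{theorem}\label{thm3}
For each $n$ there is a finite set $K_n\subset[0,n]$, independent of $\lambda$, such that every properly embedded $\lambda$-hypersurface in $\R^{n+1}$ with constant $S$ satisfies
\[
\lambda^2S=\kappa\,(S-1)^2\qquad\text{for some }\kappa\in K_n .
\]
In particular, for each $\lambda\ne0$, at most $2\,\#K_n$ values of $S$ occur.
\end{theorem}

\noindent
On $S^k(\rho_k)\times\R^{n-k}$ this relation holds with $\kappa=k$. The cases $\kappa=1,2$ are the relations found for surfaces in \cite{CW3}.

\begin{remark}
We do not prove the full conjecture. For properly embedded hypersurfaces, the classification is left open in the bounded range $1<S\le c(n)$, $|\lambda|\le c(n)$, and Theorem \ref{thm3} gives no information when $\lambda=0$. The constant $c(n)$ comes from an argument by contradiction and is not explicit.
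\end{remark}

\noindent
The idea is to compare the area of $M$ with the volume that it encloses. If $S$ is large and $M$ is nowhere close to a cylinder, this comparison forces $M$ to fill space with uniform density, which is incompatible with its area growth. Otherwise $M$ is a thin tube. We then determine its deviation from a cylinder to leading order, and find that it violates an exact volume identity. Theorem \ref{thm3} follows from the resulting compactness and from the fact that $\kappa$ is invariant under deformations.

\section{Preliminaries}

\noindent
Let $e_1,\dots,e_n$ be a local orthonormal frame on a hypersurface $X:M\to\R^{n+1}$. The second fundamental form $A=(h_{ij})$ is defined by $dN(e_i)=-\sum_jh_{ij}e_j$. We denote its eigenvalues by $\lambda_i$ and its covariant derivatives by $h_{ijk}$, $h_{ijkl}$, and put
\[
H=\sum_i\lambda_i,\qquad S=\sum_i\lambda_i^2,\qquad f_3=\sum_i\lambda_i^3,\qquad u=-\langle X,N\rangle .
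\]
Thus \eqref{eq:def} reads $H=\lambda+u$. We also regard $A$ as a symmetric endomorphism of $\R^{n+1}$ with $AN=0$. The symbols $\nabla$, $\Delta$ and $dv$ refer to $M$, while $D$ and $\Div$ refer to $\R^{n+1}$. For functions and tensors we use the operators
\[
\cL f=\Delta f-\langle X,\nabla f\rangle,\qquad \square f=\sum_{i,j}h_{ij}f_{,ij}.
\]
The following standard formulas are obtained by differentiating \eqref{eq:def} and using the Codazzi and Ricci identities (cf.\ \cite{CW2}, \cite{CW3}, \cite{LXX}).

\begin{lemma}\label{lem:formulas}
On a $\lambda$-hypersurface we have
\begin{gather}
\cL X=\lambda N-X,\qquad \cL N=-SN,\label{eq:LX}\\
\cL u=(1-S)u+\lambda,\qquad \tfrac12\cL|X|^2=n-|X|^2-\lambda u,\label{eq:Lu}\\
\nabla u=AX,\qquad u_{,ij}=\sum_kh_{ijk}\langle X,e_k\rangle+h_{ij}-u(A^2)_{ij},\label{eq:du}\\
\cL A=(1-S)A+\lambda A^2,\qquad \tfrac12\cL S=|\nabla A|^2+(1-S)S+\lambda f_3,\label{eq:LA}
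\end{gather}
and, in a principal frame,
\begin{equation}\label{eq:LdA}
\begin{aligned}
\tfrac12\cL|\nabla A|^2={}&|\nabla^2A|^2+(2-S)|\nabla A|^2\\
&+\sum_{i,j,k}(6\lambda_i\lambda_j-3\lambda_i^2+3\lambda\lambda_i)h_{ijk}^2 .
\end{aligned}
\end{equation}
\end{lemma}

\noindent
By \eqref{eq:du} and the Codazzi equations, $e^{-|X|^2/2}A$ is divergence free on $M$. Hence $\square$, like $\cL$, is symmetric with respect to $e^{-|X|^2/2}dv$. If $S$ is constant, then $\sum_{i,j}h_{ij}h_{ijk}=0$ and $\sum_{i,j}h_{ij}h_{ijkl}=-\sum_{i,j}h_{ijk}h_{ijl}$. In this case \eqref{eq:du} and the Ricci identities give
\begin{equation}\label{eq:box}
\square u=S-uf_3,\qquad \square h_{kl}=S(A^2)_{kl}-f_3h_{kl}-\sum_{i,j}h_{ijk}h_{ijl}.
\end{equation}

\vskip2mm
\noindent
From now on $M$ is properly embedded. Replacing $N$ by $-N$ if necessary, \emph{we always assume $\lambda\ge0$}. Let $\Omega$ be the component of $\R^{n+1}\setminus M$ into which $N$ points, and put
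\[
\tau(p)=\sup\{t>0:\operatorname{dist}(p+tN,M)=t\},\qquad J(p,t)=\prod_i(1-t\lambda_i).
\]
All factors of $J$ are nonnegative for $0\le t\le\tau(p)$. As in Heintze and Karcher \cite{HK}, we integrate over $\Omega$ along normal segments:
\begin{equation}\label{eq:tube}
\int_\Omega\varphi\,dx=\int_M\int_0^{\tau(p)}\varphi(p+tN)\,J(p,t)\,dt\,dv .
\end{equation}
To estimate $J$ we use that the function
\begin{equation}\label{eq:g}
g(w)=\frac{\log(1-w)+w}{w^2}=-\int_0^1\frac{a\,da}{1-aw}
\end{equation}
is strictly decreasing on $(-\infty,1)$.

The next lemma is a Gaussian, noncompact version of the rolling theorem of Howard \cite{Ho}. Howard's theorem was applied to embedded minimal hypersurfaces in spheres by Zhao \cite{Z}.

\begin{lemma}\label{lem:roll}
Let $M$ be a properly embedded $\lambda$-hypersurface with $\lambda\ge0$ and bounded $S$. If $\Lambda>0$ and $\lambda_i\le\Lambda$ on $M$ for all $i$, then $\tau\ge1/\Lambda$.
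\end{lemma}

\begin{proof}
Let $Z$ be the set of triples $(p_1,p_2,t)$ with $p_1\ne p_2$, $0<t<1/\Lambda$ and
\[
z:=p_1+tN(p_1)=p_2+tN(p_2).
\]
A cut point which is not a focal point has two nearest points on $M$. It therefore suffices to show that $Z$ is empty.

Suppose that $Z$ has an element, with data $t_0$ and $z_0$, and fix $t_1\in(t_0,1/\Lambda)$. The normal map $(p,t)\mapsto p+tN$ is a diffeomorphism near each point of $M\times[0,t_1]$, and $M$ is properly embedded. Hence the part of $Z$ where $t\le t_1$ and $|z|\le R$ is compact. Put $\eta(z)=R^2-|z|^2$ with $R>|z_0|$. Let $(p_1,p_2,t)$ maximize $\eta(z)/t$ on this compact set, and call the maximum $1/a$. Then
\[
0<a\le t_0/\eta(z_0)=O(R^{-2}),
\]
and $t=a\eta(z)\le aR^2<t_1$ for large $R$. Below, $K$ and $C$ denote constants independent of $R$.

For $\alpha=1,2$, invert the normal map near $(p_\alpha,t)$, and let $\rho_\alpha$ be the resulting distance function near $z$. At $z$ we have $D\rho_\alpha=N_\alpha:=N(p_\alpha)$. The Hessian $D^2\rho_\alpha$ annihilates $N_\alpha$. Its other eigenvalues $-\lambda_i/(1-t\lambda_i)$ are at most $-\lambda_i$, and are bounded by $K$ in absolute value. Thus
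\begin{equation}\label{eq:rho}
\tr D^2\rho_\alpha-\langle z,D\rho_\alpha\rangle\le-H(p_\alpha)-\langle p_\alpha,N_\alpha\rangle-t=-\lambda-t\le-t .
\end{equation}
Since $N_1\neq N_2$, the set $\Gamma=\{\rho_1=\rho_2\}$ is a smooth hypersurface near $z$. Its unit normal at $z$ is $e=(N_1-N_2)/|N_1-N_2|$. Put $\rho=(\rho_1+\rho_2)/2$ and $z'=z-\langle z,e\rangle e$. Each point of $\Gamma$ near $z$ gives an element of $Z$, so $\rho\ge a\eta$ on $\Gamma$, with equality at $z$. Since $D\rho\perp e$ at $z$, we get
\[
D\rho=-2az',\qquad |D\rho|=O(R^{-1}).
\]
For large $R$ it follows that $|N_1-N_2|^2=4-4|D\rho|^2\ge1$. Hence $|\langle z,e\rangle|\le|H(p_1)-H(p_2)|\le C$, and the mean curvature of $\Gamma$ at $z$ is bounded by $2nK$. Therefore $\Delta_\Gamma\eta\ge-C$ at $z$.

The component of $e$ orthogonal to $N_\alpha$ has length $|D\rho|$, so $|D^2\rho(e,e)|\le K|D\rho|^2$. By \eqref{eq:rho}, at $z$ we have
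\begin{align*}
-Ca\le\Delta_\Gamma\rho&=\tr D^2\rho-D^2\rho(e,e)\\
&\le-2a|z'|^2-a\eta+4Ka^2|z'|^2 .
\end{align*}
Once $4Ka\le1$, this gives $R^2-\langle z,e\rangle^2=\eta+|z'|^2\le C$, which is false for large $R$.
\end{proof}

\noindent
Suppose that $S$ is a positive constant. Lemma \ref{lem:roll} gives
\begin{equation}\label{eq:collar}
\tau\ge\frac1{\sqrt S},\qquad \sqrt S\int_0^{1/\sqrt S}J\,dt\ge\int_0^1(1-s)^nds=\frac1{n+1}.
\end{equation}
By \eqref{eq:tube}, for every $z\in\R^{n+1}$,
\begin{equation}\label{eq:area}
\operatorname{Area}(M\cap B_1(z))\le(n+1)\sqrt S\,\operatorname{Vol}(B_{1+1/\sqrt S}).
\end{equation}
This justifies all integrations by parts against Gaussian weights below. We write
\[
\cA=\int_Me^{-|X|^2/2}dv,\qquad \E f=\frac1{\cA}\int_Mf\,e^{-|X|^2/2}dv .
\]

\begin{lemma}\label{lem:basic}
Let $M$ be a non-standard properly embedded $\lambda$-hypersurface with constant $S$. Then $\nabla A\not\equiv0$ and $S>1$. The constants
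\[
r=\frac{\lambda}{S-1},\qquad \kappa=r^2S=\frac{\lambda^2S}{(S-1)^2}
\]
satisfy
\begin{equation}\label{eq:moments}
\E u=r,\qquad \E|X|^2=n-\kappa+r^2\le n,\qquad \kappa\le n,\qquad \E|X|^4\le C(n).
\end{equation}
Moreover, $r\lambda_i\le1$ for all $i$, and $\tau\ge r$.
\end{lemma}

\begin{proof}
If $\nabla A\equiv0$, then $M$ is a hyperplane, a round cylinder or a sphere by Lawson \cite{L}. In this case $u=H-\lambda$ is constant, so $M$ is standard. Hence $\nabla A\not\equiv0$, and in particular $S>0$. If $u$ were constant, then \eqref{eq:Lu} and \eqref{eq:box} would give $\lambda=(S-1)u$ and $S=uf_3$, and \eqref{eq:LA} would give $\nabla A\equiv0$. So $u$ is not constant.

Integrating \eqref{eq:Lu}, we find $(S-1)\E u=\lambda$, and then
\[
\E|\nabla u|^2=(S-1)\,\E(u-\E u)^2 .
\]
Thus $S>1$ and $\E u=r$. By \eqref{eq:Lu} again, $\E|X|^2=n-\lambda r=n-\kappa+r^2$. Since $\E|X|^2\ge\E u^2\ge r^2$, we have $\kappa\le n$.

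By \eqref{eq:LX}, the map $Y=X+rN$ satisfies $\cL Y=-Y$. Also $|\nabla Y|^2=\sum_i(1-r\lambda_i)^2\le4n$. Hence $\E|Y|^2\le4n$ and $\E|Y|^4\le3\,\E(|Y|^2|\nabla Y|^2)\le48n^2$. As $r^2\le n$, this bounds $\E|X|^4$.

For the last assertions we may assume $r>0$. Let $\lambda_1$ be the largest principal curvature, and let $\Lambda=\sup\lambda_1$. For $\epsilon>0$, the function $\lambda_1-\epsilon|X|^2$ attains its maximum. At a maximum point, the maximum principle for tensors and \eqref{eq:LA} give
\[
(1-S)\lambda_1+\lambda\lambda_1^2\le\epsilon\,\cL|X|^2\le2\epsilon(n+\lambda\sup|u|).
\]
Here $u=H-\lambda$ is bounded. Letting $\epsilon\to0$, we get $(S-1)\Lambda(r\Lambda-1)\le0$, so $r\Lambda\le1$. Lemma \ref{lem:roll} now gives $\tau\ge r$.
\end{proof}

\begin{lemma}\label{lem:holes}
Let $M$ be as in Lemma \ref{lem:basic}. If $z\in\Omega$ and $2|z|+\sqrt n<\sqrt S$, then
\[
\operatorname{dist}(z,M)\le\frac{2n}{\sqrt S-2|z|-\sqrt n}.
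\]
\end{lemma}

\begin{proof}
Let $p\in M$ be a point nearest to $z$, at distance $t$. Since $\E|X|^2\le n$, we have $t\le|z|+\sqrt n$, and so $|p|\le2|z|+\sqrt n$. At $p$ we have $\lambda_i\le1/t$ and $H=\lambda+u\ge-|p|$. Hence
\[
\sqrt S\le\sum_i|\lambda_i|=2\sum_i\max(\lambda_i,0)-H\le\frac{2n}t+2|z|+\sqrt n .\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\noindent
For $M$ as in Lemma \ref{lem:basic}, put $\xi_i=r\lambda_i$, ordered so that $1\ge\xi_1\ge\dots\ge\xi_n$. Then
\begin{equation}\label{eq:xi}
\sum_i\xi_i^2=\kappa,\qquad \sum_i\xi_i=\kappa-r^2+ru .
\end{equation}
We measure the deviation of $M$ from a cylinder by
\[
G=\sum_i\xi_i^2(1-\xi_i),
\]
which is a sum of nonnegative terms.

In Theorems \ref{thm:A} and \ref{thm:B} we consider a sequence $M_m\subset\R^{n+1}$ of hypersurfaces as in Lemma \ref{lem:basic}, such that
\begin{equation}\label{eq:seq}
S\to\infty,\qquad \kappa\to\ell\in[0,n]\qquad(m\to\infty).
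\end{equation}
The constants $\lambda,S,r,\kappa,\cA$ depend on $m$, and we omit this index. Note that $r\to0$ and $\lambda/\sqrt S\to\sqrt\ell$. Our aim is to show that no such sequence exists.

\begin{theorem}\label{thm:A}
Under \eqref{eq:seq} we have $\ell>0$ and $\inf_{M_m}G\to0$.
\end{theorem}

\begin{proof}
Otherwise, after passing to a subsequence, either $\ell=0$, or $\ell>0$ and $G\ge G_0>0$ on every $M_m$. Consider the measures
\[
\mu_m=\cA^{-1}dv|_{M_m},\qquad \theta_m=\cA^{-1}\sqrt S\,dx|_{\Omega_m}
\]
on $\R^{n+1}$. The probability measures $e^{-|x|^2/2}\mu_m$ are tight by \eqref{eq:moments}. So we may assume that $\mu_m\to\mu$ and $(N\otimes N)\mu_m\to\nu$ as Radon measures. Here $\int e^{-|x|^2/2}d\mu=1$, and $\nu$ is a positive semidefinite matrix-valued measure with $\tr\nu=\mu$.

\vskip2mm
\noindent
{\bf Step 1: volume and area are comparable.}
By Lemma \ref{lem:holes}, for large $m$ the points of $\Omega_m$ in a fixed ball are at distance $t\le3n/\sqrt S$ from $M_m$. For such $t$ we have $J\le(1+3n)^n$. By \eqref{eq:tube} we may therefore assume that $\theta_m\to\theta$, with $\theta\le C\mu$. We claim that, for some $c_0>0$,
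\begin{equation}\label{eq:compare}
\Bigl(\frac{\sqrt\ell}{\ell+1}+c_0\Bigr)\mu\le\theta\le C\mu .
\end{equation}
If $\ell=0$, this follows from \eqref{eq:tube} and \eqref{eq:collar}. If $\ell>0$, we use $\tau\ge r$ and
\[
\sqrt S\int_0^rJ\,dt=\sqrt\kappa\int_0^1\prod_i(1-s\xi_i)\,ds .
\]
By \eqref{eq:xi} and $|u|\le|X|$, the vectors $(\xi_i)$ at points of $M_m$ in a fixed ball accumulate only on the compact set
\[
\Bigl\{\xi_i\le1,\quad\sum_i\xi_i=\sum_i\xi_i^2=\ell,\quad\sum_i\xi_i^2(1-\xi_i)\ge G_0\Bigr\}.
\]
On this set some $\xi_i$ is neither $0$ nor $1$. By \eqref{eq:g}, for $0<s<1$,
\[
\log\prod_i(1-s\xi_i)=-s\ell+s^2\sum_i\xi_i^2g(s\xi_i)>-s\ell+s^2\ell g(s)=\ell\log(1-s).
\]
Hence the minimum of $\int_0^1\prod_i(1-s\xi_i)\,ds$ on this set is greater than $1/(\ell+1)$. Since $r\to0$, formula \eqref{eq:tube} yields \eqref{eq:compare}.

\vskip2mm
\noindent
{\bf Step 2: a conservation law.}
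Let $W$ be a vector field and $\varphi$ a function on $\R^{n+1}$, both smooth with compact support. We integrate over $M$ the intrinsic divergences of $W^{\top}$, of $AW$, and of $\varphi\langle N,b\rangle a^{\top}$ for constant vectors $a,b$. Using $\int_M\langle W,N\rangle=-\int_\Omega\Div W$ and \eqref{eq:du}, we obtain
\begin{gather}
\int_M\bigl(\Div W-\langle D_NW,N\rangle-\langle X,N\rangle\langle W,N\rangle\bigr)=\lambda\int_\Omega\Div W,\label{eq:i1}\\
\int_M\bigl(\langle A,DW\rangle+\langle AX,W\rangle\bigr)=S\int_\Omega\Div W,\label{eq:i2}\\
\int_M\varphi\,(A-H\,N\otimes N)=\int_M\nabla\varphi\otimes N .\label{eq:i3}
\end{gather}
Since $H/\sqrt S\to\sqrt\ell$ uniformly on bounded sets, \eqref{eq:i3} shows that $S^{-1/2}A\,\mu_m\to\sqrt\ell\,\nu$. Put $Q(W)=\int\langle DW+W\otimes x,\,d\nu\rangle$. In the limit, \eqref{eq:i1} and \eqref{eq:i2} become
\[
\int\Div W\,d\mu-Q(W)=\sqrt\ell\int\Div W\,d\theta,\qquad \sqrt\ell\,Q(W)=\int\Div W\,d\theta .
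\]
Therefore
\begin{equation}\label{eq:cons}
\int\Div W\,d\mu=(\ell+1)Q(W),\qquad \int\Div W\,d\Bigl(\theta-\frac{\sqrt\ell}{\ell+1}\mu\Bigr)=0 .
\end{equation}

\vskip2mm
\noindent
{\bf Step 3: the contradiction.}
The second identity in \eqref{eq:cons} says that $\theta-\frac{\sqrt\ell}{\ell+1}\mu=c_1\,dx$ for a constant $c_1$. By \eqref{eq:compare},
\[
c_0\,\mu\le c_1\,dx\le C\mu,
\]
and $c_1>0$ because $\mu\ne0$. Thus $\mu$ is comparable to Lebesgue measure. In particular, $I(\beta)=\int e^{-\beta|x|^2/2}d\mu$ is comparable to $\beta^{-(n+1)/2}$, and the first identity in \eqref{eq:cons} extends to $W=e^{-\beta|x|^2/2}x$. For this field,
\[
DW+W\otimes x=e^{-\beta|x|^2/2}\bigl(\mathrm{Id}+(1-\beta)\,x\otimes x\bigr).
\]
Hence $Q(W)\ge I(\beta)$ for $0<\beta\le1$, and we get $nI+2\beta I'\ge0$. It follows that $I(\beta)\le\beta^{-n/2}I(1)$. This is a contradiction as $\beta\to0$.
\end{proof}

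\begin{theorem}\label{thm:B}
Under \eqref{eq:seq}, $\ell$ is a positive integer and $\delta=\ell-\kappa$ is positive for large $m$. The nonnegative functions
\[
\varepsilon=\sum_{i\le\ell}(1-\xi_i),\qquad q=\sum_{i>\ell}\xi_i^2
\]
satisfy $\varepsilon+q\le C\delta$ on $M_m$ for large $m$, with $C$ independent of $m$. Moreover,
\[
\varepsilon/\delta\to2/3,\qquad q/\delta\to1/3
\]
uniformly on $M_m\cap B_R(0)$, for every $R$.
\end{theorem}

\begin{proof}
We dilate $M_m$ by the factor $1/r$. In this proof $\nabla$, $\Delta$ and $\square$ refer to the dilated hypersurface. Its second fundamental form $\hat A=rA$ has eigenvalues $\xi_i$. Put
\[
\hat\cL=r^2\cL=\Delta-r\langle X,\nabla\,\cdot\,\rangle,\qquad \sigma=\lambda r=\kappa-r^2,\qquad B=\hat A-\hat A^2,
\]
where $X$ is the original position vector. By Theorem \ref{thm:A}, $\sigma\to\ell>0$. The tensor $\hat AB$ is positive semidefinite with trace $G$, so $|\hat AB|\le G$. All implied constants are independent of $m$.

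\vskip2mm
\noindent
{\bf Step 1: pointwise estimates.}
By \eqref{eq:LA} and \eqref{eq:box},
\[
\hat\cL\hat A=-\sigma B,\qquad|\nabla\hat A|^2=\sigma G,\qquad\square\hat A=-\kappa B+O(G).
\]
The product rule then gives
\begin{equation}\label{eq:B}
\hat\cL B=-\sigma B+O(G),\qquad\square B=-\kappa B+O(G).
\end{equation}
As in \cite{PT} and \cite{CW3}, we compute $\hat\cL|\nabla\hat A|^2$ in two ways. By \eqref{eq:LdA} it equals $2|\nabla^2\hat A|^2+O(G)$. On the other hand, $G=\kappa-\tr\hat A^3$ and $\tr(\hat A^2B)=G-|B|^2$, so it also equals
\[
\sigma\hat\cL G=3\sigma^2\tr(\hat A^2B)+O(G)=-3\sigma^2|B|^2+O(G).
\]
Hence
\begin{equation}\label{eq:est}
|B|^2+|\nabla\hat A|^2+|\nabla^2\hat A|^2\le CG,\qquad|\nabla G|\le CG,
\end{equation}
where the second estimate follows from the first by differentiating $\sigma G=|\nabla\hat A|^2$. Since $\nabla\hat A\not\equiv0$, we have $G>0$ everywhere.

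At a point where $G$ is small, each $\xi_i$ is close to $0$ or to $1$. Such points exist by Theorem \ref{thm:A}. Since $\sum_i\xi_i^2\to\ell$, the number $\ell$ is an integer. For large $m$, wherever $G$ is small, exactly $\ell$ of the $\xi_i$ are close to $1$. At these points $\varepsilon+q\le CG$, and
\begin{equation}\label{eq:eq}
\begin{gathered}
2\varepsilon=\delta+q+O(G^2),\\
G=\varepsilon+q+O(G^{3/2}),\qquad|B|^2=q+O(G^{3/2}).
\end{gathered}
\end{equation}
The first relation comes from $\sum_i\xi_i^2=\ell-\delta$. Consequently,
\begin{equation}\label{eq:G}
2G=\delta+3|B|^2+O(G^{3/2}).
\end{equation}

\vskip2mm
\noindent
{\bf Step 2: linearization at a cylinder.}
Along any subsequence, let $p_m\in M_m$ be points with $\eta_m^2:=G(p_m)\to0$. By \eqref{eq:est}, $G=O(\eta_m^2)$ on intrinsic balls of fixed radius about $p_m$. Translate $p_m$ to the origin. After passing to a further subsequence, the dilated hypersurfaces converge locally in $C^3$, with bounds in $C^4$, to a complete immersed hypersurface, which we may take simply connected. Its second fundamental form $A_\infty$ is a parallel projection of rank $\ell$. So the limit is the universal cover of $S^\ell(1)\times\R^{n-\ell}$. We denote the variables in the two factors by $\omega$ and $y$.

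By \eqref{eq:est} and \eqref{eq:G}, we may assume the following convergences on compact sets of the limit:
\begin{itemize}
\item $B/\eta_m\to b$ in $C^1$ and weakly-$*$ in $W^{2,\infty}$;
\item $\nabla\hat A/\eta_m\to T$ in $C^0$, where $T$ is totally symmetric;
\item $\delta/\eta_m^2\to\delta_*\in\R$.
\end{itemize}
Let $i,j$ denote spherical directions, $\alpha,\beta$ flat directions, and $k$ any direction. Since $|\hat AB|\le G$, we have $A_\infty b=0$, so the only components of $b$ are $b_{\alpha\beta}$. Differentiating $B=\hat A-\hat A^2$, we get
\[
T_{\alpha\beta k}=\nabla_kb_{\alpha\beta},\qquad T_{ijk}=-\nabla_kb_{ij}=0 .
\]
Thus $|\nabla\hat A|^2=\sigma G$ and \eqref{eq:G} give
\begin{equation}\label{eq:T}
|\nabla^yb|^2+3|\nabla^\omega b|^2=|T|^2=\frac\ell2\bigl(\delta_*+3|b|^2\bigr).
\end{equation}
The second equation in \eqref{eq:B} has no drift term, and its limit is $\Delta_\omega b=-\ell b$. Hence
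\[
b(\omega,y)=\sum_{a=0}^{\ell}\omega_a\,b_a(y),
\]
where the $\omega_a$ are the coordinate functions of $S^\ell$. This holds also for $\ell=1$, when the equation is an ordinary differential equation.

Let a bar denote the average over $S^\ell$. Then $\overline{|\nabla^\omega b|^2}=\ell\,\overline{|b|^2}$ and $|b|^2\le(\ell+1)\overline{|b|^2}$. Averaging \eqref{eq:T}, we find
\begin{equation}\label{eq:avg}
\frac2\ell\,\overline{|\nabla^yb|^2}+3\,\overline{|b|^2}=\delta_* .
\end{equation}
In particular $3|b|^2\le(\ell+1)\delta_*$ everywhere. At the base point, \eqref{eq:G} gives
\begin{equation}\label{eq:delta}
2=\delta_*+3|b|^2\le(\ell+2)\,\delta_* .
\end{equation}

\vskip2mm
\noindent
{\bf Step 3: the global bound.}
Apply \eqref{eq:delta} to points supplied by Theorem \ref{thm:A}. It shows that, for all large $m$, we have $\delta>0$ and $G<(\ell+2)\delta$ at some point of $M_m$. If $G$ exceeded $(\ell+2)\delta$ somewhere for infinitely many $m$, connectedness would give points with $G(p_m)=(\ell+2)\delta\to0$. For these points $(\ell+2)\delta_*=1$, contrary to \eqref{eq:delta}. Hence $G\le(\ell+2)\delta$ on $M_m$ for large $m$, and so $\varepsilon+q\le C\delta$.

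\vskip2mm
\noindent
{\bf Step 4: the limits.}
Let $p_m\in M_m\cap B_R(0)$ be arbitrary. By Step 3, Step 2 applies to these points. Now the drift $rX$ tends to zero on compact sets, so the first equation in \eqref{eq:B} gives $\Delta b=-\ell b$. Hence the components of each $b_a$ are harmonic on $\R^{n-\ell}$. They are bounded by \eqref{eq:avg}, and therefore constant.

Since $|\nabla^\omega b|^2=\sum_a|b_a|^2-|b|^2$, equation \eqref{eq:T} now shows that $|b|^2$ is constant. By \eqref{eq:avg} and \eqref{eq:delta}, $|b|^2=\delta_*/3>0$. From \eqref{eq:eq} we conclude that $q(p_m)/\delta\to1/3$ and $\varepsilon(p_m)/\delta\to2/3$. The subsequence and the points were arbitrary, so the convergence is uniform.
\end{proof}

\vskip2mm
\noindent
{\it Proof of Theorem \ref{thm1}}.
For non-standard $M$ we have $\lambda^2=\kappa(S-1)^2/S\le nS$. It is therefore enough to bound $S$. If there is no bound, there is a sequence satisfying \eqref{eq:seq}, and Theorem \ref{thm:B} applies to it.

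The divergence theorem for the field $e^{-|x|^2/2}x$ gives
\[
\int_\Omega(n+1-|x|^2)\,e^{-|x|^2/2}dx=\cA\,\E u=\cA\,r .
\]
We evaluate the left-hand side by \eqref{eq:tube}, with $t=rs$. Since $|p+rsN|^2=|p|^2-2rsu+r^2s^2$, it follows from \eqref{eq:xi} that
\begin{equation}\label{eq:exact}
\E\int_0^{\tau/r}wF\,ds=1,
\end{equation}
where
\begin{align*}
w(p,s)&=\bigl(n+1-|p+rsN|^2\bigr)\,e^{r^2(s-s^2/2)},\\
F(p,s)&=e^{-s\kappa}\prod_i(1-s\xi_i)e^{s\xi_i}.
\end{align*}
On the other hand, \eqref{eq:moments} gives
\begin{equation}\label{eq:Ew}
\E\,w(\cdot,s)=\bigl(\kappa+1-r^2(1-s)^2\bigr)\,e^{r^2(s-s^2/2)}.
\end{equation}
Thus $(1-s)^\kappa\,\E w$ is the derivative of $-(1-s)^{\kappa+1}e^{r^2(s-s^2/2)}$, and its integral over $[0,1]$ is also $1$. Subtracting this from \eqref{eq:exact}, we obtain
\begin{equation}\label{eq:zero}
\E\int_0^1w\bigl(F-(1-s)^\kappa\bigr)ds+\E\int_1^{\tau/r}wF\,ds=0 .
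\end{equation}

We have $1\le\tau/r\le1/\xi_1\le1+C\delta$, and $|w|\le C(1+|X|^2)$ for $0\le s\le\tau/r$. For $1\le s\le\tau/r$ we have $0\le1-s\xi_1\le\varepsilon$, so $0\le F\le C\delta$. Hence the second term in \eqref{eq:zero} is $O(\delta^2)$.

For the first term, we use the following expansions, which are uniform on $M_m\times[0,1]$:
\begin{align*}
e^{-s\ell}\prod_{i\le\ell}(1-s\xi_i)e^{s\xi_i}&=(1-s)^\ell+\varepsilon s^2(1-s)^{\ell-1}+O(\delta^2),\\
e^{s\delta}\prod_{i>\ell}(1-s\xi_i)e^{s\xi_i}&=1+s\delta-\tfrac12qs^2+O(\delta^{3/2}),\\
(1-s)^\kappa&=(1-s)^\ell\bigl(1-\delta\log(1-s)\bigr)+O(\delta^2).
\end{align*}
They give
\[
F-(1-s)^\kappa=(1-s)^\ell\Bigl(\frac{\varepsilon s^2}{1-s}-\frac{qs^2}2+\delta\bigl(s+\log(1-s)\bigr)\Bigr)+O(\delta^{3/2}).
\]
By Theorem \ref{thm:B}, the function $\delta^{-1}(F-(1-s)^\kappa)$ is uniformly bounded. For $p$ in any fixed ball and $s\in[0,1]$, it converges uniformly to
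\[
\psi(s)=(1-s)^\ell\sum_{i\ge3}\Bigl(\frac23-\frac1i\Bigr)s^i,
\]
which is positive on $(0,1)$. Now divide \eqref{eq:zero} by $\delta$ and let $m\to\infty$. The bound on $\E|X|^4$ makes the contribution from outside a large ball uniformly small. By \eqref{eq:Ew} we obtain
\[
(\ell+1)\int_0^1\psi(s)\,ds=0 .
\]
This contradiction proves the theorem. \hfill$\square$

\vskip3mm
\noindent
{\it Proof of Theorem \ref{thm2}}.
Suppose that $\lambda=0$ and $S>400(n+1)$. Then $M$ is non-standard, and the results of Section 2 apply on both sides of $M$. We use \eqref{eq:tube} on both sides, so that $t$ takes both signs.

Put $s=|t|\sqrt S$ and $P(t)=e^{tH}J(p,t)$. Since $u=H$, for $0<\beta\le1$ we have
\begin{equation}\label{eq:beta}
e^{-\beta|p+tN|^2/2}J=e^{-\beta|p|^2/2}\,e^{-(1-\beta)tH-\beta t^2/2}\,P(t).
\end{equation}
For $s\le1$ we have $P(t)P(-t)=\prod_i(1-t^2\lambda_i^2)\ge1-s^2$, so $P(t)+P(-t)\ge2\sqrt{1-s^2}$. Taking $\beta=1$ and integrating over the collar $s\le1$ given by \eqref{eq:collar}, we get
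\begin{equation}\label{eq:upper}
(2\pi)^{(n+1)/2}\ge\frac\pi2\,e^{-1/(2S)}\frac{\cA}{\sqrt S}.
\end{equation}

Next, let $I(\beta)=\int_Me^{-\beta|X|^2/2}dv$. As in the volume estimates of \cite{CZ} and \cite{DX1}, integrating the divergence of $e^{-\beta|X|^2/2}X^{\top}$ gives
\[
nI+2\beta I'=(1-\beta)\int_MH^2e^{-\beta|X|^2/2}dv\ge0 .
\]
Hence $I(1/64)\le8^n\cA$.

Take $\beta=1/64$, and consider the ball $|z|\le8\sqrt{n+1}$. It carries at least half of the mass of $e^{-\beta|z|^2/2}dz$, because the median of a chi-square distribution is less than its mean. By Lemma \ref{lem:holes}, each point of this ball is within distance $\frac23\sqrt{n+1}$ of $M$. A nearest point $p$ therefore satisfies
\[
|H(p)|\le|p|\le\tfrac{26}3\sqrt{n+1}\le\gamma\sqrt S,\qquad\gamma=\tfrac{13}{30}.
\]
Before the cut points we have $-s\le t\lambda_i<1$. So \eqref{eq:g} gives $\log P(t)\le s^2g(-s)$, that is, $P(t)\le(1+s)e^{-s}$. Since
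\[
\int_0^\infty2(1+s)e^{-s}\cosh(\gamma s)\,ds=\frac4{(1-\gamma^2)^2}<6.1,
\]
it follows from \eqref{eq:tube} and \eqref{eq:beta} that
\[
\tfrac12\,8^{n+1}(2\pi)^{(n+1)/2}\le\frac{6.1}{\sqrt S}\,I(1/64)\le6.1\cdot8^n\frac{\cA}{\sqrt S}.
\]
Together with \eqref{eq:upper}, this gives $4\le\frac{12.2}\pi e^{1/(2S)}<3.9$, a contradiction. \hfill$\square$

\vskip3mm
\noindent
Two more results are needed for Theorem \ref{thm3}. The first is a dimension reduction of the kind familiar from mean curvature flow (cf.\ White \cite{W}). It rests on a variant of the monotonicity formula of \cite{Hu}.

We use the compactness theorem of Langer \cite{La} and Breuning \cite{B} in the following form. Consider proper immersions which meet a fixed ball, and whose second fundamental forms and areas in unit balls are uniformly bounded. Then a subsequence converges, locally as graphs and with convergence of the area measures, to a proper immersion of a possibly disconnected manifold. The convergence is in $C^{k+1}$ if the first $k$ covariant derivatives of $A$ are uniformly bounded. If all the images lie in a fixed ball, the domains in the subsequence are eventually diffeomorphic to the limit.

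\begin{theorem}\label{thm:C}
Let $M\subset\R^{n+1}$ be as in Lemma \ref{lem:basic}. Then, for some $1\le d\le n$, there is a compact connected immersed $\lambda$-hypersurface in $\R^{d+1}$ with the same $\lambda$ and the same constant $S$, whose area and position vector are bounded in terms of $n$ only.
\end{theorem}

\begin{proof}
By Theorem \ref{thm1}, $\lambda$ and $S$ are at most $c(n)$. Call a proper immersion $X:\Sigma^d\to\R^{d+1}$, with $\Sigma$ nonempty and possibly disconnected, \emph{admissible} if
\begin{enumerate}
\item[(a)] it is a $\lambda$-hypersurface with the given constant $S$;
\item[(b)] its area in every unit ball is bounded in terms of $n$;
\item[(c)] there is a measurable $\chi:\R^{d+1}\to[0,1]$ such that $\int\chi\Div W=-\int_\Sigma\langle W,N\rangle$ for all compactly supported smooth $W$.
\end{enumerate}
By \eqref{eq:area}, $M$ is admissible. On an admissible $\Sigma$ we have $|u|\le U:=\sqrt{nS}+\lambda$, and $\nabla A$ is bounded by \eqref{eq:LA}.

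If $\Sigma$ is compact, then $|X|=|u|\le U$ at a maximum point of $|X|$, and any component of $\Sigma$ has the required properties. It remains to show that if $\Sigma^d$ is noncompact, then $d\ge2$ and there is an admissible hypersurface of dimension $d-1$.

Choose a point with $|X|>U$, and let $x(t)$, $t\geq 0$, be the position vector along the integral curve of $X^{\top}=X+uN$ starting there. Then $(e^{-t}x)'=e^{-t}uN$. Hence $e^{-t}x(t)$ converges to some $z\ne0$, and $|x(t)-e^tz|\le U$. Put
\[
z_t=e^tz,\qquad\phi_t(x)=e^{-|x-z_t|^2/2},\qquad\Phi(t)=\int_\Sigma\phi_t\,dv-\lambda\int\chi\phi_t\,dx .
\]
By (b) and (c), $\Phi$ is bounded. We have $\partial_t\phi_t=-\Div W$ for $W=\phi_tz_t$, and
\[
\langle D_NW,N\rangle=-\phi_t\langle X-z_t,N\rangle\langle z_t,N\rangle .
\]
Identity \eqref{eq:i1} holds with $\chi$ in place of the characteristic function of $\Omega$, and by (b) it extends to this $W$. It gives
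\[
\Phi'(t)=-\int_\Sigma\langle z_t,N\rangle^2\phi_t\,dv .
\]
So this integral tends to zero along some sequence $t_m\to\infty$.

The translates $X-z_{t_m}$ meet the closed ball of radius $U$, and they satisfy
\[
H+\langle X-z_{t_m},N\rangle-\lambda=-\langle z_{t_m},N\rangle .
\]
A subsequence converges locally in $C^2$, and the translates of $\chi$ converge weakly-$*$. The right-hand side tends to zero locally in $L^2$. Therefore the limit satisfies \eqref{eq:def}, is smooth by elliptic regularity, and is admissible.

The limit also satisfies $\langle z,N\rangle=0$. So it is a product $\Sigma'\times\R z$, and by (c) the limit of $\chi$ is invariant in the direction $z$. Since $S>0$, we have $d\ge2$, and $\Sigma'$ is admissible.
\end{proof}

\noindent
The second result is the invariance of $\kappa$. It does not require embeddedness.

\begin{theorem}\label{thm:D}
Let $X_m:\Sigma\to\R^{d+1}$ be immersions of a compact connected manifold which converge smoothly to an immersion $X_0$. Suppose that each $X_m$ is a $\lambda$-hypersurface with constant $S>1$, where $\lambda$ and $S$ may depend on $m$. Then $\kappa=\lambda^2S/(S-1)^2$ is independent of $m$ for large $m$.
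\end{theorem}

\begin{proof}
First consider a differentiable one-parameter family of such hypersurfaces, with normal velocity $\varphi N$. The functions $H+\langle X,N\rangle$ and $S$ are constant on each member, so the tangential velocity does not contribute to their variations. The variations of $N$ and $A$ under the normal velocity are $-\nabla\varphi$ and $\nabla^2\varphi+\varphi A^2$. Hence
\[
\lambda'=\cL\varphi+(S+1)\varphi,\qquad\tfrac12S'=\square\varphi+f_3\varphi .
\]
The first equation gives $\E\varphi=\lambda'/(S+1)$. We multiply the second by $u$ and integrate. Using $\E u=r=\lambda/(S-1)$, the symmetry of $\square$, and \eqref{eq:box}, we get
\[
\tfrac12rS'=\E\bigl(\varphi\,(\square u+f_3u)\bigr)=S\,\E\varphi=\frac{S\lambda'}{S+1}.
\]
Substituting $\lambda=r(S-1)$ gives $(S-1)(2Sr'+rS')=0$. Thus $\kappa=r^2S$ is constant along the family.

Now, after reparametrization, write $X_m=X_0+f_mN_0$ with $f_m\to0$ smoothly. Let $\lambda_0$ be the constant in \eqref{eq:def} for $X_0$. For $X=X_0+fN_0$, the map
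\[
C^{4,\alpha}(\Sigma)\times\R\ni(f,\lambda)\longmapsto H+\langle X,N\rangle-\lambda\in C^{2,\alpha}(\Sigma)
\]
is real analytic near $(0,\lambda_0)$, and its differential is Fredholm. By the Lyapunov--Schmidt reduction, its zeros near this point form an analytic subset of a finite-dimensional analytic submanifold.

The quantities $\E S$, $\E(S-\E S)^2$ and $\tilde\kappa=(\E u)^2\,\E S$ are analytic functions of $f$. Hence the solutions with constant $S$ form an analytic set $Z$, and $\tilde\kappa=\kappa$ on $Z\cap\{\E S>1\}$. Let $\kappa_0$ be the value of $\tilde\kappa$ at $X_0$.

Suppose that $\kappa\ne\kappa_0$ for infinitely many $m$. Then $(0,\lambda_0)$ lies in the closure of the semianalytic set
\[
Z\cap\{\E S>1\}\cap\{\tilde\kappa\ne\kappa_0\}.
\]
By the curve selection lemma \cite{Lo}, there is an analytic arc starting at $(0,\lambda_0)$ whose other points lie in this set. By the first part of the proof, $\tilde\kappa$ is constant on the arc. By continuity it equals $\kappa_0$, a contradiction.
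\end{proof}

\vskip2mm
\noindent
{\it Proof of Theorem \ref{thm3}}.
The standard hypersurfaces satisfy $\lambda^2S=\kappa(S-1)^2$ with $\kappa\in\{0,1,\dots,n\}$. The non-standard ones satisfy it with $\kappa\in[0,n]$, by Lemma \ref{lem:basic}.

Suppose that there is a sequence of non-standard hypersurfaces with pairwise distinct values of $\kappa$. We replace them by the compact hypersurfaces of Theorem \ref{thm:C}, which have the same values of $\kappa$. We may assume that they all have the same dimension. Their areas, their position vectors, $S$ and $\lambda$ are uniformly bounded. By elliptic regularity for \eqref{eq:def}, so are all covariant derivatives of $A$. Hence, after reparametrization, a subsequence converges smoothly. This contradicts Theorem \ref{thm:D}, so the set $K_n$ of all values of $\kappa$ is finite.

Finally, if $\lambda\ne0$, the equation $\lambda^2S=\kappa(S-1)^2$ has at most two solutions $S$ for each $\kappa\in K_n$. \hfill$\square$

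\end{document}
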